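\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathfrak{H}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CR}{\mathbb{C}\setminus\mathbb{R}}
\newcommand{\eop}{\rule{2mm}{2mm}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[On extensions with empty resolvent set]
{A short proof of the Kuzhel--Trunk theorem on $J$-self-adjoint
extensions with empty resolvent set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a simple symmetric operator with deficiency indices
$\langle2,2\rangle$ and let $J$ be a fundamental symmetry with $SJ=JS$.
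Kuzhel and Trunk proved that $S$ has a $J$-self-adjoint extension with
empty resolvent set if and only if $S$ commutes with a second fundamental
symmetry $R$ such that $JR=-RJ$. We give a short elementary proof, in which
$R$ is the reflection in a subspace spanned by eigenvectors of the
extension. The proof uses no parametrization of extensions, no
characteristic or Weyl function, and no complex analysis. It also yields a
bijection between these extensions and the symmetries $R$.
\end{abstract}

\maketitle

\section{Introduction}
Let $(\HH,(\cdot,\cdot))$ be a Hilbert space and let $J\neq\pm I$ be a
fundamental symmetry, that is, $J=J^*$ and $J^2=I$. The form
$[\cdot,\cdot]=(J\cdot,\cdot)$ turns $\HH$ into a Krein space. A densely
defined operator $A$ is $J$-self-adjoint if $A^*J=JA$, which means that
$JA$ is self-adjoint. The spectrum of such an operator may fill the whole
plane. The basic example, with which \cite{KT} begins, is
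\begin{equation}\label{model}
A=\begin{pmatrix}T^*&0\\0&T\end{pmatrix},\qquad
J=\begin{pmatrix}0&I\\I&0\end{pmatrix},
\end{equation}
where $T$ is a closed symmetric operator that is not self-adjoint.

Consider a simple symmetric operator $S$ with deficiency indices
$\langle2,2\rangle$ such that
\begin{equation}\label{SJ}
SJ=JS,
\end{equation}
and write $\Sigma_J$ for the set of its $J$-self-adjoint extensions. The
main result of Kuzhel and Trunk \cite[Theorem 4.3]{KT} states that some
$A\in\Sigma_J$ has empty resolvent set if and only if there is a
fundamental symmetry $R$ with
\begin{equation}\label{SR}
SR=RS,\qquad JR=-RJ.
\end{equation}
In other words, $S$ commutes with a Clifford algebra
$\mathcal{C}l_2(J,R)=\spn\{I,J,R,JR\}$.

The proof in \cite{KT}, which is the only earlier proof of the equivalence
known to us, passes through the parts $S_\pm$ of $S$ in
$\HH_\pm=\ker(J\mp I)$. The set $\Sigma_J$ is parametrized by unitary
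$2\times2$ matrices, and a determinant is computed to show that the
characteristic functions of $S_+$ and $S_-$ agree up to a unimodular
factor. After a passage to boundary triplets, $R$ is obtained from the
theorem, going back to Liv\v{s}ic \cite{Liv}, that the characteristic
function determines a simple symmetric operator up to unitary equivalence.

We show that none of these steps is needed. If $A\in\Sigma_J$ has empty
resolvent set, then $R$ can be read off from $A$.
\begin{itemize}
\item Every non-real $\lambda$ is an eigenvalue of $A$. Let $f_\lambda$ be
an eigenvector.
\item Let $\lambda$ run over a dense set without conjugate pairs. Then the
closed span $\LL$ of the $f_\lambda$ is orthogonal to $J\LL$.
\item Hence $f_\lambda,Jf_\lambda$ is a basis of $\ker(S^*-\lambda I)$.
Simplicity then forces $\HH=\LL\oplus J\LL$, and the reflection in $\LL$
satisfies \eqref{SR}.
\end{itemize}

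Several ingredients come from earlier work. The $J$-orthogonality of
eigenvectors is a textbook fact \cite{AZ,Bog}. Matching two total families
of defect vectors with equal inner products is the classical way to prove
uniqueness theorems for symmetric operators, and Lemma \ref{defect} below is
an elementary substitute for the functional models used in that setting;
see \cite{LT,AMR} and \cite[Section 2]{CD}. There the inner products are
computed from a Weyl or characteristic function. Our observation is that,
for the components of the $f_\lambda$ in $\HH_+$ and $\HH_-$, their equality
is just the relation $\LL\perp J\LL$, so nothing has to be computed. For the
easy implication, from $R$ to $A$, we use \eqref{model} in the same way as
Kuzhel and Patsiuk \cite[Section 2.2]{KP}.

Section 2 lists the standard facts we use and proves two short lemmas.
Section 3 contains the proof of the theorem, which does not depend on the
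later sections. In Section 4 we deduce that all extensions with empty
resolvent set have the form \eqref{model}, and we recover the criteria of
\cite{KT} in terms of $S_\pm$. Section 5 gives examples.

We write $\DD(A)$, $\RR(A)$, $\sigma(A)$ and $\rho(A)$ for the domain,
range, spectrum and resolvent set of $A$. Inner products are linear in the
first argument. Symmetric operators are closed and densely defined. Proofs
end with the sign \eop.

\section{Preliminaries}
\subsection{Symmetric operators in Hilbert spaces.}
Let $S$ be a symmetric operator in $\HH$ with defect subspaces
$\NN_\lambda=\ker(S^*-\lambda I)$, $\lambda\in\CR$. We recall some standard
facts \cite{AG}. The dimension of $\NN_\lambda$ is constant in each open
half-plane, and
\begin{equation}\label{basic}
\RR(S-\bar\lambda I)=\NN_\lambda^\perp,\qquad
\|(S-\bar\lambda I)u\|\geq|\im\lambda|\,\|u\|,\quad u\in\DD(S).
\end{equation}
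By von Neumann's formulas, $\DD(S^*)=\DD(S)\dotplus\NN_i\dotplus\NN_{-i}$
and, if the deficiency indices are finite, every self-adjoint extension $B$
of $S$ satisfies
\begin{equation}\label{half}
\dim\DD(B)/\DD(S)=\tfrac12\dim\DD(S^*)/\DD(S).
\end{equation}
The definition of $S^*$ gives
\begin{equation}\label{pair}
((S-\bar\lambda I)u,h)=(\bar\mu-\bar\lambda)(u,h),
\qquad u\in\DD(S),\quad h\in\NN_\mu.
\end{equation}

The operator $S$ is \emph{simple} if no non-zero vector is orthogonal to all
$\NN_\lambda$, $\lambda\in\CR$. Equivalently, $S$ has no non-zero reducing
subspace on which it is self-adjoint \cite[Section 3.4]{BHS}.

\begin{lemma}\label{defect}
Let $S$ be simple and let $\Lambda$ be a dense subset of $\CR$.
\begin{enumerate}
\item[(i)] If $x\perp\NN_\lambda$ for all $\lambda\in\Lambda$, then $x=0$.
\item[(ii)] If $R$ is a fundamental symmetry with
$R\NN_\lambda\subset\NN_\lambda$ for all $\lambda\in\Lambda$, then $SR=RS$.
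\end{enumerate}
\end{lemma}
\emph{Proof.}
(i) Let $\mu\in\CR$ and $h\in\NN_\mu$. For each $\lambda\in\Lambda$ we can
write $x=(S-\bar\lambda I)u$, so \eqref{pair} and \eqref{basic} give
$$
|(x,h)|\leq\frac{|\mu-\lambda|}{|\im\lambda|}\,\|x\|\,\|h\|.
$$
Letting $\lambda\to\mu$ we get $(x,h)=0$. Since $S$ is simple, $x=0$.

(ii) Fix $\lambda\in\Lambda$ and $u\in\DD(S)$. The self-adjoint operator $R$
leaves $\NN_\lambda^\perp=\RR(S-\bar\lambda I)$ invariant. Hence
\begin{equation}\label{uv}
(S-\bar\lambda I)v=R(S-\bar\lambda I)u\qquad\text{for some } v\in\DD(S).
\end{equation}
Take the inner product of \eqref{uv} with $h\in\NN_\mu$, where
$\mu\in\Lambda\setminus\{\lambda\}$. Since $Rh\in\NN_\mu$, we may apply
\eqref{pair} on both sides and cancel $\bar\mu-\bar\lambda$. This gives
$(v,h)=(u,Rh)=(Ru,h)$. By (i) for the dense set
$\Lambda\setminus\{\lambda\}$, we have $v=Ru$. So $Ru\in\DD(S)$, and
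\eqref{uv} becomes $SRu=RSu$. Finally, $R\DD(S)=\DD(S)$ because $R^2=I$.
\eop

\subsection{Extensions in Krein spaces.}
From now on, unless stated otherwise, $S$ has deficiency indices
$\langle2,2\rangle$ and satisfies \eqref{SJ}. Then $S^*J=JS^*$ and
$J\NN_\lambda=\NN_\lambda$. Every $A\in\Sigma_J$ is a closed restriction of
$S^*$, since $A=JA^*J\subset JS^*J=S^*$.

\begin{lemma}\label{eigen}
If $A\in\Sigma_J$, then $\dim\DD(A)/\DD(S)=2$ and every non-real point of
$\sigma(A)$ is an eigenvalue.
\end{lemma}
\emph{Proof.}
The operator $JA$ is a self-adjoint extension of the symmetric operator
$JS$. The domain of $(JS)^*=JS^*$ is $\DD(S^*)$, which has dimension $4$
modulo $\DD(S)$. So the first claim is \eqref{half} for $JS$.

If $\lambda\in\CR$ and $A-\lambda I$ is injective, then $\RR(S-\lambda I)$
has codimension $2$ in $\RR(A-\lambda I)$. It also has codimension $2$ in
$\HH$. Thus $A-\lambda I$ is onto, and $\lambda\in\rho(A)$ by the closed
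graph theorem. \eop

\section{The criterion for the existence of extensions with empty
resolvent set}

\begin{theorem}[Kuzhel and Trunk]\label{main}
Let $S$ be a simple symmetric operator with deficiency indices
$\langle2,2\rangle$ and let $SJ=JS$. Then $\rho(A)=\emptyset$ for some
$A\in\Sigma_J$ if and only if there is a fundamental symmetry $R$ with
$SR=RS$ and $JR=-RJ$.
\end{theorem}
\emph{Proof.}
Suppose that $A\in\Sigma_J$ and $\rho(A)=\emptyset$. The set
$$
\Lambda=\{\lambda\in\mathbb{C}\ |\ \im\lambda\in\sqrt2+\mathbb{Q}\}
$$
is a dense subset of $\CR$, and $\lambda\neq\bar\mu$ for all
$\lambda,\mu\in\Lambda$. By Lemma \ref{eigen}, for each $\lambda\in\Lambda$
there is $f_\lambda\neq0$ with $Af_\lambda=\lambda f_\lambda$. As $JA$ is
self-adjoint,
$$
\lambda(Jf_\lambda,f_\mu)=(JAf_\lambda,f_\mu)=(f_\lambda,JAf_\mu)
=\bar\mu(Jf_\lambda,f_\mu).
$$
Hence $Jf_\lambda\perp f_\mu$ for all $\lambda,\mu\in\Lambda$, and the closed
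linear span $\LL$ of the $f_\lambda$ is orthogonal to $J\LL$.

In particular, $f_\lambda$ and $Jf_\lambda$ are non-zero orthogonal vectors
in the two-dimensional space $\NN_\lambda$. Therefore
\begin{equation}\label{basis}
\NN_\lambda=\spn\{f_\lambda,Jf_\lambda\},\qquad\lambda\in\Lambda,
\end{equation}
and Lemma \ref{defect}(i) gives $\HH=\LL\oplus J\LL$. Put
$$
R=I\ \text{ on }\LL,\qquad R=-I\ \text{ on }J\LL.
$$
This is a fundamental symmetry, and $JR=-RJ$ because $J$ interchanges $\LL$
and $J\LL$. By \eqref{basis}, $R\NN_\lambda\subset\NN_\lambda$ for
$\lambda\in\Lambda$. So $SR=RS$ by Lemma \ref{defect}(ii).

Conversely, let $R$ satisfy \eqref{SR} and put $\LL=\ker(R-I)$. Then
$J\LL=\ker(R+I)$, and the decomposition $\HH=\LL\oplus J\LL$ reduces $S$.
Identify $J\LL$ with $\LL$ by means of $J$. Then $J$ takes the form shown in
\eqref{model}, and \eqref{SJ} gives $S=T\oplus T$ with a symmetric operator
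$T$ in $\LL$. The deficiency indices of $T$ are half those of $S$, that is,
$\langle1,1\rangle$. The operator
\begin{equation}\label{AR}
A_R=T^*\oplus T
\end{equation}
extends $S$ and satisfies $JA_RJ=T\oplus T^*=A_R^*$, so $A_R\in\Sigma_J$.
Every non-real number is an eigenvalue of $T^*$, and hence of $A_R$. Since
the spectrum is closed, $\rho(A_R)=\emptyset$. \eop

\begin{remark}
The standing assumption of \cite{KT} that $S_\pm$ have deficiency indices
$\langle1,1\rangle$ was not used. Simplicity was not used in the converse
part, in agreement with \cite[Remark 4.4]{KT}.
\end{remark}

\begin{remark}\label{higher}
Let $S$ be simple, satisfy \eqref{SJ}, and have finite deficiency indices
$\langle n,n\rangle$. Then a fundamental symmetry with \eqref{SR} exists if
and only if some $A\in\Sigma_J$ has $\dim\ker(A-\lambda I)=n/2$ for all
$\lambda\in\CR$. The proof is the same, with the whole eigenspace
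$\ker(A-\lambda I)$ in place of $f_\lambda$.
\end{remark}

\section{The structure of extensions with empty resolvent set}
\subsection{Description in terms of $R$.}
The extensions with empty resolvent set were described by unitary matrices in
\cite[Corollary 3.2]{KT} and by means of the Clifford algebra in \cite{KP}.
The proof above gives a description that needs no separate treatment of the
case of zero characteristic function.

\begin{corollary}\label{bijection}
Under the assumptions of Theorem \ref{main}, the map $R\mapsto A_R$ is a
bijection from the set of fundamental symmetries satisfying \eqref{SR} onto
$\{A\in\Sigma_J\ |\ \rho(A)=\emptyset\}$. The operator $A_R$ is the
restriction of $S^*$ to
\begin{equation}\label{domain}
\DD(A_R)=\{f\in\DD(S^*)\ |\ f-Rf\in\DD(S)\}.
\end{equation}
\end{corollary}
\emph{Proof.}
Formula \eqref{domain} restates \eqref{AR}. Since $S=T\oplus T$ is simple, so
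is $T$. Hence $\ker(R-I)$ is the closed span of the spaces
$\ker(T^*-\lambda I)=\ker(A_R-\lambda I)$, $\lambda\in\CR$. Thus $A_R$
determines $R$.

Now let $A\in\Sigma_J$ with $\rho(A)=\emptyset$, and construct $f_\lambda$
and $R$ as in the proof of Theorem \ref{main}. Choose $\lambda,\mu\in\Lambda$
with $\im\lambda>0>\im\mu$. The vectors $f_\lambda$ and $f_\mu$ lie in both
$\DD(A)$ and $\DD(A_R)$. The number $\im(S^*f,f)$ does not change when an
element of $\DD(S)$ is added to $f$. So $af_\lambda-bf_\mu\in\DD(S)$ implies
$$
\|af_\lambda\|^2\im\lambda=\|bf_\mu\|^2\im\mu,
$$
whence $a=b=0$. By Lemma \ref{eigen}, both domains are equal to
$\DD(S)\dotplus\spn\{f_\lambda,f_\mu\}$, and $A=A_R$. \eop

\subsection{The operators $S_\pm$ and their characteristic functions.}
Suppose that $S_\pm$ have deficiency indices $\langle1,1\rangle$, and choose
unit vectors $e_\pm\in\NN_i\cap\HH_\pm$ and $e'_\pm\in\NN_{-i}\cap\HH_\pm$.
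Then
\begin{equation}\label{form}
\im(S_\pm^*f,f)=|a|^2-|b|^2\quad\text{for}\quad
f\in ae_\pm+be'_\pm+\DD(S_\pm).
\end{equation}
If $\im\mu>0$, then \eqref{form} shows that $a\neq0$ for a non-zero
$f\in\NN_\mu\cap\HH_\pm$. So the line $\NN_\mu\cap\HH_\pm$ contains a unique
vector of the form
$$
g_\pm(\mu)\in e_\pm-s_\pm(\mu)e'_\pm+\DD(S_\pm),\qquad
s_\pm(\mu)\in\mathbb{C}.
$$
This defines the characteristic functions $s_\pm$ used in \cite{KT}. Another
choice of the unit vectors multiplies them by unimodular constants.

\begin{corollary}[{cf.\ \cite[Theorem 3.1 and Corollary 3.3]{KT}}]
Let $S$ be simple and let $S_\pm$ have deficiency indices
$\langle1,1\rangle$. The following are equivalent.
\begin{enumerate}
\item[(i)] Some $A\in\Sigma_J$ has empty resolvent set.
\item[(ii)] $S_+$ and $S_-$ are unitarily equivalent.
\item[(iii)] $s_+=cs_-$ for a constant $c$ with $|c|=1$.
\end{enumerate}
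\end{corollary}
\emph{Proof.}
If (i) holds, then the symmetry $R$ of Theorem \ref{main} maps $\HH_+$ onto
$\HH_-$ and intertwines $S_+$ and $S_-$. This gives (ii). If a unitary $W$
satisfies $WS_+=S_-W$, then the choice $e_-=We_+$, $e'_-=We'_+$ makes
$s_+=s_-$. So (ii) implies (iii).

Assume (iii), and rescale $e'_-$ so that $s_+=s_-$. Let $A$ be the
restriction of $S^*$ to $\DD(S)\dotplus\spn\{e_++e_-,\,e'_++e'_-\}$. By
\eqref{form}, $\im(JAf,f)=0$ on $\DD(A)$. Hence $JA$ is a two-dimensional
symmetric extension of $JS=S_+\oplus(-S_-)$. The latter has deficiency indices
$\langle2,2\rangle$, so $JA$ is self-adjoint. Every $\mu$ with $\im\mu>0$ is
an eigenvalue of $A$, with eigenvector $g_+(\mu)+g_-(\mu)$. The set
$\sigma(A)$ is closed, and it is symmetric about the real axis because
$A^*=JAJ$. This proves (i). \eop

\medskip
The implication (iii)$\Rightarrow$(ii) is Liv\v{s}ic's uniqueness theorem.
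It is an input to the proof in \cite{KT}, whereas here it is a consequence of
Theorem \ref{main}.

\section{Examples}
\subsection{A degenerate Sturm--Liouville problem.}
As in \cite[Section 5.1]{KT}, let $\HH=L_2(-1,1)$, let $J$ be multiplication
by $\operatorname{sgn}x$, and let $Sy=-y''$ on the functions
$y\in W_2^2(-1,0)\oplus W_2^2(0,1)$ with $y(\pm1)=0$ and
$y(0\pm)=y'(0\pm)=0$. The domain of $S^*$ is obtained by dropping the
conditions at $0$. For $\gamma\in[0,2\pi)$, the fundamental symmetry
$$
(Ry)(x)=e^{-i\gamma\operatorname{sgn}x}\,y(-x)
$$
satisfies \eqref{SR}. By \eqref{domain}, $A_R$ is the restriction of $S^*$
given by
$$
y(0-)=e^{i\gamma}y(0+),\qquad y'(0-)=-e^{i\gamma}y'(0+).
$$
These are the operators with empty resolvent set that were found in \cite{KT}
by computing $s_\pm$.

\subsection{The role of the assumptions.}
Let $T$ be a simple symmetric operator with deficiency indices
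$\langle1,1\rangle$, and let $A_0,J_0$ be the operators in \eqref{model}.
Let $T_1$ be a symmetric operator with a self-adjoint extension $B$, and put
$$
S=T\oplus T\oplus T_1,\qquad J=J_0\oplus I.
$$
Then $A_0\oplus B$ belongs to $\Sigma_J$ and has empty resolvent set.

If $T_1=T$, then $S$ is simple with indices $\langle3,3\rangle$. No
fundamental symmetry satisfies \eqref{SR}, since by Remark \ref{higher} the
indices would have to be even. If $T_1$ is the zero operator in $\mathbb{C}$,
then $S$ has indices $\langle2,2\rangle$ but is not simple. Again \eqref{SR}
is impossible, because $J$ and $R$ would be anticommuting involutions on the
one-dimensional space $\ker S$. So neither simplicity nor the restriction on
the indices can be omitted from Theorem \ref{main}.

\end{document}
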